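\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\LIS}{LIS}
\DeclareMathOperator{\Luce}{Luce}
\DeclareMathOperator{\Var}{Var}

\title{\textsc{Longest increasing subsequences of Luce permutations\\ by rounding the weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Borga and Dubach determined the growth rate of the longest increasing subsequence (LIS) of a Luce permutation with non-increasing weights, and proved a law of large numbers for weights $f((i-1)/n)$ with $f$ regular.
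We give short proofs of both theorems.
They rest on one inequality: multiplying each weight by its own factor in $[q,1]$ changes the expected LIS by a factor between $q$ and $1/q$.
The weights can therefore be rounded, after which only uniform permutations remain to be considered.
We need neither the Deuschel--Zeitouni theorem nor a coupling between Luce permutations and permuton samples.
The argument gives the law of large numbers for every positive non-increasing $f$, with no smoothness or convexity assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Longest increasing subsequences}

For real numbers $y_1,\ldots,y_n$, let $\LIS(y_1,\ldots,y_n)$ be the largest $k$ such that $y_{i_1}<\cdots<y_{i_k}$ for some $i_1<\cdots<i_k$.
For a permutation $\sigma$ of size $n$, put $\LIS(\sigma):=\LIS(\sigma(1),\ldots,\sigma(n))$.
The only result on increasing subsequences that we take from the literature is the solution of Ulam's problem by Logan--Shepp \cite{LS77} and Vershik--Kerov \cite{VK77}; a textbook account is in \cite[Chapter~1]{Rom15}.

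\begin{theorem}[\cite{LS77,VK77}]\label{th:uniform}
Let $\pi_m$ be a uniform permutation of size $m$, and set $\ell_m:=\bE[\LIS(\pi_m)]$, with $\ell_0:=0$.
As $m\to\infty$, we have $\LIS(\pi_m)/\sqrt m\to2$ in probability and $\ell_m/\sqrt m\to2$.
\end{theorem}

In particular, for $m\ge1$ the ratio $\ell_m/\sqrt m$ stays between two positive constants.
Deuschel and Zeitouni \cite{DZ95} extended Theorem~\ref{th:uniform} to i.i.d.\ points with a smooth positive density on the unit square, where the constant is the value of a variational problem.
Later work treats Mallows permutations \cite{MS13}, less regular densities \cite{CEH14}, and unbounded densities with faster growth \cite{Dub23}.

\subsection{The Luce distribution}

Let $\bth=(\theta_1,\ldots,\theta_n)$ be positive weights.
Remove the labels $1,\ldots,n$ one after another, where at each step a label $i$ that is still present is removed with probability proportional to $\theta_i$.
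If $\tau_n(i)$ is the step at which $i$ is removed, the law of $\tau_n$ is the \emph{Luce distribution} $\Luce(\bth)$.
It depends only on the ratios of the weights, and it is uniform when they are all equal.

We work with its classical description by exponential clocks (see \cite[Theorem~2.1]{CDK24}).
Let $E_1,\ldots,E_n$ be independent exponential variables with rates $\theta_1,\ldots,\theta_n$.
The smallest is $E_i$ with probability proportional to $\theta_i$, and by lack of memory the other clocks then start afresh.
Hence the ranks of $E_1,\ldots,E_n$ form a $\Luce(\bth)$ permutation, and we set
\[
\Lambda(\bth):=\bE[\LIS(\tau_n)]=\bE[\LIS(E_1,\ldots,E_n)].
\]
Chatterjee, Diaconis and Kim \cite{CDK24} asked for the asymptotics of $\LIS(\tau_n)$.
Borga and Dubach \cite{BD26} answered with the two theorems that are the subject of this paper.

\subsection{Luce permutons and their samples}

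Let $f:[0,1)\to(0,\infty)$ be measurable, and write $\bth^{(n)}(f):=\big(f(\frac{i-1}{n})\big)_{1\le i\le n}$.
Let $U$ be uniform on $[0,1)$, and let $\xi$ be an independent exponential variable with rate $1$.
The distribution function of $\xi/f(U)$,
\[
F(y):=1-\int_0^1e^{-yf(t)}\dd t\qquad(y\ge0),
\]
is continuous and strictly increasing.
The \emph{Luce permuton} $\mu_f$ is the law of $\big(U,F(\xi/f(U))\big)$.
Borga, Chatterjee and Diaconis \cite{BCD25} obtained it as the limit of Luce permutations; we only need its definition.
A \emph{$\mu_f$-sample} $\sigma_{n,\mu_f}$ is obtained by drawing $n$ independent points from $\mu_f$ and reading the ranks of their heights from left to right.
See \cite{BFW26} for background on permutons.

\subsection{Main results and organization of the paper}

The first result is \cite[Theorem~1.6]{BD26}, with a sharper statement in probability.

\begin{theorem}\label{th:growth}
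There are absolute constants $0<c<C<\infty$ with the following property.
Let $\theta_1\ge\cdots\ge\theta_n>0$, let $\tau_n\sim\Luce(\bth)$, and for $k\in\bZ$ set
\[
B_k:=\{i: k\le-\log\theta_i<k+1\},\qquad m_k:=\#B_k.
\]
Then
\begin{equation}\label{eq:growth}
c\sum_{k\in\bZ}\sqrt{m_k}\le\bE[\LIS(\tau_n)]\le C\sum_{k\in\bZ}\sqrt{m_k}.
\end{equation}
Moreover, if such weights are given for each $n$, then $\LIS(\tau_n)/\bE[\LIS(\tau_n)]\to1$ in probability.
In particular, $\LIS(\tau_n)/\sum_k\sqrt{m_k}$ lies in $[c/2,2C]$ with probability tending to $1$.
\end{theorem}

For the second result, let $\cU$ be the set of non-decreasing right-continuous functions $u:[0,1)\to[0,\infty)$, and let $u'$ denote the almost everywhere derivative.
Define
\begin{equation}\label{eq:K}
K_a(f):=\sup_{u\in\cU}\int_0^a\sqrt{f(t)u'(t)e^{-f(t)u(t)}}\dd t\quad(0<a\le1),
\qquad K(f):=K_1(f).
\end{equation}

\begin{theorem}\label{th:LLN}
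Let $f:[0,1)\to(0,\infty)$ be non-increasing, let $\tau_n\sim\Luce(\bth^{(n)}(f))$, and let $\sigma_{n,\mu_f}$ be a $\mu_f$-sample.
Then
\[
\lim_{n\to\infty}\frac{\LIS(\tau_n)}{\sqrt n}
=\lim_{n\to\infty}\frac{\LIS(\sigma_{n,\mu_f})}{\sqrt n}
=2K(f)\in(0,\infty],
\]
in probability and in expectation.
The limit is finite if and only if $\sum_{k\in\bZ}\sqrt{|A_k|}<\infty$, where $|A_k|$ is the length of the interval
\[
A_k:=\{t\in[0,1):k\le-\log f(t)<k+1\}.
\]
\end{theorem}

This contains \cite[Theorem~1.7]{BD26}, which assumes in addition that $f$ is $\mathcal C^1$, that $-\log f$ is convex, and that $\bE[\LIS(\tau_n)]$ is of order $\sqrt n$.
The last of these assumptions amounts to $K(f)<\infty$.

Section~\ref{sec:growth} shows that $\Lambda$ is stable under rounding of the weights (Corollary~\ref{cor:stability}) and proves Theorem~\ref{th:growth}.
Section~\ref{sec:constant} proves Theorem~\ref{th:LLN}, for both models at once.
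When $f$ is a step function, the limit follows from Theorem~\ref{th:uniform} and the Cauchy--Schwarz inequality.
Rounding then handles a general $f$ on $[0,a)$ for $a<1$, and Theorem~\ref{th:growth} controls the remaining interval $[a,1)$.

\subsection{Notation}

A \emph{chain} is a family of points of the plane that can be listed so that both coordinates strictly increase.
Thus $\LIS(y_1,\ldots,y_n)$ is the largest size of a chain among the points $(x_i,y_i)$, for any $x_1<\cdots<x_n$.
We call the two coordinates \emph{position} and \emph{height}.
A \emph{step function} on $[0,a)$ is constant on each member of a finite partition of $[0,a)$ into intervals, some of which may be single points.
We write $x_+:=\max(x,0)$ and $e^{-\infty}:=0$.
The letters $c,C$ always denote the constants in \eqref{eq:growth}.

\subsection{Discussion}

\paragraph{A comparison with the original proof.}
To our knowledge, the only earlier proofs are those of \cite{BD26}.
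There, the growth rate comes from a first moment bound and a stochastic domination property.
For the law of large numbers, the theorem of \cite{DZ95} is applied to permuton samples in a rectangle where the density of $\mu_f$ is regular, and two boundary bands are estimated separately.
The result is then transferred to $\tau_n$ by a coupling, which requires quantitative control of uniform order statistics and of the LIS of the points where the coupling fails.

Here one comparison, Lemma~\ref{lem:thinning}, gives both bounds on the growth rate as well as the reduction to step functions.
It applies to exponential laws on the whole half-line, so the heights are never truncated.
For step functions, the positions matter only through the number of them in each step, so the two models need not be coupled.
The external inputs are Theorem~\ref{th:uniform} and the Efron--Stein inequality.
We do not recover the coupling of \cite{BD26}, which is of interest in its own right.

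\paragraph{Origin of the ingredients.}
From \cite{BD26} we keep the blocks $B_k$ and the associated diagonal boxes, the description of the two models by fixed and random positions, the series $\sum_k\sqrt{|A_k|}$, and the use of the growth rate to discard $[a,1)$.
Writing one law as a mixture of another law and a remainder is a standard way to compare increasing subsequences; see \cite[Lemma~7]{DZ95}, \cite[Corollary~1]{DZ99}, \cite[Lemma~4.2]{MS13} and \cite[Lemma~3.1]{Dub23}.
Lemma~\ref{lem:thinning} is a non-asymptotic form of this device for variables with different laws.
Maximizing over sequences of boxes goes back to \cite{DZ95}, and approximation by piecewise constant densities is used in \cite{CEH14}.
The variance bound of Lemma~\ref{lem:variance} is well known \cite[Section~3.3]{BLM13}.
Our contribution is the observation that the mixture comparison, together with scale invariance, allows all the weights of the Luce model to be rounded at once.

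\section{The growth rate of the LIS}\label{sec:growth}

\subsection{A stability property}

\begin{lemma}\label{lem:thinning}
Let $q\in(0,1)$.
Let $Y_1,\ldots,Y_n$ be independent real variables with densities $g_1,\ldots,g_n$, and let $Z_1,\ldots,Z_n$ be independent with densities $h_1,\ldots,h_n$.
If $g_i\ge qh_i$ for all $i$, then
\[
\bE[\LIS(Y_1,\ldots,Y_n)]\ge q\,\bE[\LIS(Z_1,\ldots,Z_n)].
\]
\end{lemma}

\begin{proof}
Sample $(Z_i)$ and select one of its longest increasing subsequences.
Then, independently for each $i$, keep the value $Z_i$ with probability $q$, and otherwise replace it by a fresh sample from the density $(g_i-qh_i)/(1-q)$.
The new sequence has the law of $(Y_i)$.
The kept terms of the selected subsequence are still increasing, and their expected number given $(Z_i)$ is $q\LIS(Z_1,\ldots,Z_n)$.
\end{proof}

\begin{corollary}[Rounding the weights]\label{cor:stability}
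Let $q\in(0,1)$, and let $\bth,\bth'$ be positive weights with $q\theta_i'\le\theta_i\le\theta_i'$ for all $i$.
Then
\[
q\,\Lambda(\bth')\le\Lambda(\bth)\le q^{-1}\Lambda(\bth').
\]
\end{corollary}

\begin{proof}
For all $y\ge0$ we have $\theta_ie^{-\theta_iy}\ge q\,\theta_i'e^{-\theta_i'y}$, so Lemma~\ref{lem:thinning} gives the first inequality.
The pair $(q\bth',\bth)$ satisfies the same hypothesis as $(\bth,\bth')$.
By scale invariance, $\Lambda(\bth')=\Lambda(q\bth')\ge q\,\Lambda(\bth)$.
\end{proof}

\subsection{A variance bound}

We use the Efron--Stein inequality in the following form \cite[Theorem~3.1]{BLM13}.
If $W$ is a square-integrable function of independent variables $P_1,\ldots,P_n$, and each $W^{(i)}$ is a square-integrable function of $(P_j)_{j\ne i}$, then $\Var W\le\sum_i\bE[(W-W^{(i)})^2]$.

\begin{lemma}\label{lem:variance}
For each $n$, let $W_n$ be the largest size of a chain among $n$ independent random points, with arbitrary laws.
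Then $\Var W_n\le\bE[W_n]$, and consequently:
\begin{enumerate}
\item[(i)] if $\bE[W_n]\to\infty$, then $W_n/\bE[W_n]\to1$ in probability;
\item[(ii)] for $\kappa\in[0,\infty]$, we have $\bE[W_n]/\sqrt n\to\kappa$ if and only if $W_n/\sqrt n\to\kappa$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_n^{(i)}$ be the largest size of a chain once the $i$-th point is deleted.
The difference $W_n-W_n^{(i)}$ is $0$ or $1$, and it vanishes for every point outside a given largest chain.
Thus $\sum_i(W_n-W_n^{(i)})^2\le W_n$, which gives the variance bound.
Item (i) follows by Chebyshev's inequality.
The direct implication in (ii) follows from (i) if $\kappa>0$, and from Markov's inequality if $\kappa=0$.
For the converse, apply the direct implication along any subsequence on which $\bE[W_n]/\sqrt n$ converges in $[0,\infty]$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:growth}}

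\begin{proof}
Recall that $e^{-k-1}<\theta_i\le e^{-k}$ for $i\in B_k$.

\medskip\noindent\textbf{Upper bound.}
An increasing subsequence splits into its parts in the blocks $B_k$.
On $B_k$, apply Corollary~\ref{cor:stability} with $q=e^{-1}$ and the constant weights $\theta_i'=e^{-k}$.
This gives
\[
\Lambda(\bth)\le\sum_k\Lambda\big((\theta_i)_{i\in B_k}\big)\le e\sum_k\ell_{m_k}.
\]

\medskip\noindent\textbf{Lower bound.}
Let $Z_1,\ldots,Z_n$ be independent, with $Z_i$ uniform on $J_k:=[e^k,2e^k]$ when $i\in B_k$.
The density of $Z_i$ equals $e^{-k}$ on $J_k$, and $\theta_ie^{-\theta_iy}\ge e^{-3}e^{-k}$ for $y\in J_k$.
The intervals $J_k$ are disjoint and increase with $k$.
So do the blocks $B_k$, because the weights are non-increasing.
Hence $\LIS(Z_1,\ldots,Z_n)=\sum_k\LIS\big((Z_i)_{i\in B_k}\big)$, and Lemma~\ref{lem:thinning} yields
\[
\Lambda(\bth)\ge e^{-3}\sum_k\ell_{m_k}.
\]

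Since $\ell_m/\sqrt m$ is bounded above and below, we obtain \eqref{eq:growth}.
Finally, $\sum_k\sqrt{m_k}\ge\sqrt n$, so $\Lambda(\bth)\to\infty$ and Lemma~\ref{lem:variance}(i) applies to the points $(i,E_i)$.
\end{proof}

\section{Computing the constant}\label{sec:constant}

\subsection{One construction for the two models}

Let the positions $X_1,\ldots,X_n$ be either $X_i=(i-1)/n$ (the \emph{discrete model}) or i.i.d.\ uniform on $[0,1)$ (the \emph{continuous model}).
Let $\xi_1,\ldots,\xi_n$ be i.i.d.\ exponential variables with rate $1$, independent of the positions, and consider the independent points
\[
P_i:=\big(X_i,\ \xi_i/f(X_i)\big),\qquad1\le i\le n.
\]
For an interval $I\subseteq[0,1)$, let $N_n(I)$ be the number of points with position in $I$, and let $L_n(f,I)$ be the largest size of a chain among them.
In the discrete model, $L_n(f,[0,1))$ has the law of $\LIS(\tau_n)$.
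In the continuous model it has the law of $\LIS(\sigma_{n,\mu_f})$, because applying $F$ to the heights preserves their order.

All statements below hold for both models.
In each of them,
\begin{equation}\label{eq:models}
\frac{\bE[N_n(I)]}{n}\longrightarrow|I|
\qquad\text{and}\qquad
\bE[L_n(f,I)\mid X_1,\ldots,X_n]=\Lambda\big((f(X_i))_{X_i\in I}\big),
\end{equation}
where the weights are listed by increasing position, and $\Lambda$ of the empty list is $0$.

\subsection{Step functions}

\begin{proposition}\label{prop:step}
Let $a\in(0,1]$, and let $g$ be a positive step function on $[0,a)$.
Then $K_a(g)<\infty$, and $L_n(g,[0,a))/\sqrt n\to2K_a(g)$ in probability and in expectation.
\end{proposition}

\begin{proof}
Let $I_1,\ldots,I_r$ be the steps from left to right.
Write $t_{j-1}\le t_j$ for the endpoints of $I_j$, and $\lambda_j$ for the value of $g$ on it.
For $y,z\in[0,\infty]$, let $M_{n,j}(y,z)$ be the largest size of a chain among the points in the box $I_j\times(y,z]$, which is empty if $y\ge z$.
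Set
\[
\gamma_j(y,z):=\sqrt{|I_j|\,\big(e^{-\lambda_jy}-e^{-\lambda_jz}\big)_+},
\qquad
\Delta:=\{(y_0,\ldots,y_r):0\le y_0\le\cdots\le y_r\le\infty\}.
\]
Almost surely,
\begin{equation}\label{eq:decomposition}
L_n(g,[0,a))=\max_{\Delta}\sum_{j=1}^rM_{n,j}(y_{j-1},y_j).
\end{equation}
Indeed, chains in the successive boxes $I_j\times(y_{j-1},y_j]$ can be concatenated.
Conversely, any chain is covered by such boxes: take for $y_j$ the largest height it reaches over $I_1\cup\cdots\cup I_j$, or $0$ if it has no point there.

\medskip\noindent\textbf{1. One box.}
Fix $j,y,z$.
The number $N$ of points in $I_j\times(y,z]$ is a sum of $n$ independent Bernoulli variables, and $\bE[N]/n\to\gamma_j(y,z)^2$ by \eqref{eq:models}.
Hence $N/n\to\gamma_j(y,z)^2$ in probability.
Given the positions and the indices of the points in the box, their heights are i.i.d.\ without atoms, so they form a uniform permutation of size $N$.
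If $\gamma_j(y,z)>0$, Theorem~\ref{th:uniform} therefore gives
\begin{equation}\label{eq:box}
M_{n,j}(y,z)/\sqrt n\longrightarrow2\gamma_j(y,z)\quad\text{in probability}.
\end{equation}
If $\gamma_j(y,z)=0$, then $N\le1$ almost surely, and \eqref{eq:box} holds as well.

\medskip\noindent\textbf{2. All boxes.}
Monotonicity makes \eqref{eq:box} uniform in $(y,z)$.
To see this, fix $\varepsilon>0$ and a finite set $G\subset[0,\infty]$, containing $0$ and $\infty$, such that $e^{-\lambda_jy}$ varies by at most $\varepsilon$ between consecutive elements of $G$.
Let $y^-\le y\le y^+$ be the roundings of $y$ down and up to $G$.
Then
\[
M_{n,j}(y^+,z^-)\le M_{n,j}(y,z)\le M_{n,j}(y^-,z^+),
\]
and the values of $\gamma_j$ at these three pairs differ by at most $\sqrt{2\varepsilon}$.
So the supremum of $|M_{n,j}/\sqrt n-2\gamma_j|$ over $[0,\infty]^2$ exceeds its maximum over $G^2$ by at most $2\sqrt{2\varepsilon}$.
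As $\varepsilon$ is arbitrary, this supremum tends to $0$ in probability.
By \eqref{eq:decomposition},
\[
\frac{L_n(g,[0,a))}{\sqrt n}\longrightarrow2S,
\qquad\text{where}\quad S:=\max_{\Delta}\sum_{j=1}^r\gamma_j(y_{j-1},y_j)<\infty,
\]
in probability, and thus in expectation by Lemma~\ref{lem:variance}(ii).

\medskip\noindent\textbf{3. Identifying the constant.}
Let $u\in\cU$, extended by $u(1):=\infty$, and set $y_j:=u(t_j)$.
The function $v_j:=-e^{-\lambda_ju}$ is non-decreasing, so $\int_{I_j}v_j'\le v_j(t_j)-v_j(t_{j-1})$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\int_{I_j}\sqrt{gu'e^{-gu}}\dd t=\int_{I_j}\sqrt{v_j'}\dd t
\le\sqrt{|I_j|\big(v_j(t_j)-v_j(t_{j-1})\big)}=\gamma_j(y_{j-1},y_j).
\end{equation}
Summing over $j$ gives $K_a(g)\le S$.

Conversely, take a point of $\Delta$ with $y_r<\infty$.
On each non-empty interval $[t_{j-1},t_j)$, define $u$ by letting $e^{-\lambda_ju}$ go affinely from $e^{-\lambda_jy_{j-1}}$ to $e^{-\lambda_jy_j}$, and put $u:=y_r$ on $[a,1)$.
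Then $u\in\cU$, and the integral in \eqref{eq:CS} equals $\gamma_j(y_{j-1},y_j)$ for every $j$.
Such points are dense in $\Delta$ and the $\gamma_j$ are continuous, so $K_a(g)\ge S$.
\end{proof}

\subsection{From step functions to monotone functions}

\begin{corollary}\label{cor:approx}
Let $a\in(0,1]$, and assume that $\log f$ is a uniform limit of step functions on $[0,a)$.
Then $\bE[L_n(f,[0,a))]/\sqrt n\to2K_a(f)<\infty$.
\end{corollary}

\begin{proof}
Fix $q\in(0,1)$.
By assumption, there is a step function $g$ with $qg\le f\le g$ on $[0,a)$.
Corollary~\ref{cor:stability} and \eqref{eq:models} give
\[
q\,\bE[L_n(g,[0,a))]\le\bE[L_n(f,[0,a))]\le q^{-1}\,\bE[L_n(g,[0,a))].
\]
The functional $K_a$ obeys the same bounds.
Indeed, $fe^{-fu}\ge q\,ge^{-gu}$ gives $K_a(f)\ge\sqrt q\,K_a(g)\ge qK_a(g)$.
Applied to the pair $(qg,f)$, this yields $K_a(qg)\ge qK_a(f)$, and the substitution $u\mapsto u/q$ in \eqref{eq:K} shows that $K_a(qg)=K_a(g)$.
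By Proposition~\ref{prop:step}, $K_a(f)$ is therefore finite, and all limit points of $\bE[L_n(f,[0,a))]/\sqrt n$ lie in $[2q^2K_a(f),\,2q^{-2}K_a(f)]$.
Now let $q\to1$.
\end{proof}

\begin{remark}
Monotonicity of $f$ has not been used so far.
Taking $a=1$ and using Lemma~\ref{lem:variance}(ii), we see that the convergence in Theorem~\ref{th:LLN} also holds for every continuous $f:[0,1]\to(0,\infty)$, monotone or not.
\end{remark}

A non-increasing $f$ may tend to $0$ at $1$.
The next lemma bounds the contribution of that end.

\begin{lemma}\label{lem:tail}
Let $f$ be non-increasing, let $a\in[0,1)$, and set $A_k^a:=A_k\cap[a,1)$.
For every $n$,
\[
\bE[L_n(f,[a,1))]\le2C\sqrt n\sum_{k\in\bZ}\sqrt{|A_k^a|}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:models} and \eqref{eq:growth}, the left-hand side is at most $C\sum_k\bE\big[\sqrt{N_n(A_k^a)}\big]$.
In the continuous model, Jensen's inequality bounds the $k$-th expectation by $\sqrt{n|A_k^a|}$, and we are done.

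In the discrete model, let $D_k$ be the union of the cells $[X_i,X_i+\frac1n)$ with $X_i\in A_k^a$.
The $D_k$ are disjoint subintervals of $[a,1)$ of lengths $N_n(A_k^a)/n$, and a non-empty $D_k$ has its left endpoint in $A_k^a$.
An interval $A_j^a$ meets at most two of them, since otherwise it would contain the left endpoints of two different ones.
Therefore
\[
\sum_k\sqrt{N_n(A_k^a)/n}=\sum_k\sqrt{|D_k|}\le\sum_j\sum_k\sqrt{|D_k\cap A_j^a|}\le2\sum_j\sqrt{|A_j^a|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LLN}]
Write $L_n:=L_n(f,[0,1))$ and $\Sigma:=\sum_k\sqrt{|A_k|}\in[1,\infty]$.
By Lemma~\ref{lem:variance}(ii), it is enough to treat convergence in expectation.
For $a<1$, the function $\log f$ is monotone and bounded on $[0,a)$.
There it is the uniform limit, as $\delta\to0$, of the step functions $\delta\lfloor\delta^{-1}\log f\rfloor$, so Corollary~\ref{cor:approx} applies.
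Also, $\sup_{a<1}K_a(f)=K(f)$, by exchanging two suprema and using monotone convergence.

\medskip\noindent\textbf{Lower bound.}
Since $L_n\ge L_n(f,[0,a))$ for every $a<1$,
\[
\liminf_{n\to\infty}\frac{\bE[L_n]}{\sqrt n}\ge2K(f).
\]
Moreover, in the discrete model, \eqref{eq:growth} gives $\bE[L_n(f,[0,a))]\ge c\sum_k\sqrt{N_n(A_k\cap[0,a))}$, and only finitely many $A_k$ meet $[0,a)$.
Dividing by $\sqrt n$ and letting $n\to\infty$, then $a\to1$, we find $2K(f)\ge c\,\Sigma>0$.
If $\Sigma=\infty$, then $K(f)=\infty$ and the proof is complete.

\medskip\noindent\textbf{Upper bound.}
Assume that $\Sigma<\infty$.
Since $L_n\le L_n(f,[0,a))+L_n(f,[a,1))$, Corollary~\ref{cor:approx} and Lemma~\ref{lem:tail} give
\[
\limsup_{n\to\infty}\frac{\bE[L_n]}{\sqrt n}\le2K_a(f)+2C\sum_k\sqrt{|A_k\cap[a,1)|}.
\]
The right-hand side is finite, so $K(f)<\infty$ by the lower bound.
As $a\to1$, the last sum tends to $0$ by dominated convergence.
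Hence $\bE[L_n]/\sqrt n\to2K(f)$.
\end{proof}

\subsection{On the variational problem}

In \cite{BD26}, the constant is also expressed through the density $\rho_f$ of $\mu_f$.
Their change of variables remains valid for every non-increasing $f$.
Since such an $f$ is bounded, $F$ is a $\mathcal C^1$ bijection from $[0,\infty)$ onto $[0,1)$ with $F'>0$, and the definition of $\mu_f$ gives
\[
\rho_f(t,F(y))\,F'(y)=f(t)e^{-f(t)y}.
\]
As $u$ ranges over $\cU$, the function $\phi:=F\circ u$ ranges over all non-decreasing right-continuous maps $[0,1)\to[0,1)$, and $\phi'=F'(u)u'$ almost everywhere.
Thus the constant of Theorem~\ref{th:LLN} is also
\[
K(f)=\sup_\phi\int_0^1\sqrt{\phi'(t)\,\rho_f(t,\phi(t))}\dd t.
\]

\end{document}
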